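\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{propA}{Proposition \ref{prop_split}}
\newtheorem*{propB}{Proposition \ref{prop_char}}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ulim}[1]{#1\text{-}\!\lim}

\title[Countably compact groups with convergent sequences in ZFC]{A short construction in ZFC of countably compact group topologies with non-trivial convergent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a non-torsion Abelian group of size continuum which carries a countably compact Hausdorff group topology also carries one with a non-trivial convergent sequence. Bellini, Boero, Castro-Pereira, Rodrigues and Tomita proved this under $\mathfrak{p}=\cc$. The present proof works in ZFC.
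\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}

Dikranjan and Tkachenko \cite{DT} proved in ZFC that a non-torsion Abelian group $G$ of size $\cc$ with a countably compact Hausdorff group topology has the following two properties:
\begin{enumerate}[label=(\Alph*)]
\item $|G|=|G/T(G)|=\cc$;
\item for all positive integers $d\mid n$, the group $dG[n]$ is finite or has size $\cc$.
\end{enumerate}
Under Martin's Axiom they obtained the converse, using topologies without non-trivial convergent sequences. Question 24 of Dikranjan and Shakhmatov \cite{DS} goes in the opposite direction: can a countably compact group topology on an infinite group always be replaced by one that does have such a sequence?

For the free Abelian group of size $\cc$, Boero, Garc\'{\i}a-Ferreira and Tomita \cite{BGT} gave a positive answer from $\cc$ selective ultrafilters. Bellini, Boero, Castro-Pereira, Rodrigues and Tomita \cite{BBCRT} treated all groups satisfying (A) and (B), assuming $\mathfrak{p}=\cc$. They sort sequences into twelve types and build homomorphisms into the circle by shrinking arcs, with a separate argument for each type. Bellini, Boero, Rodrigues and Tomita \cite{BBRT} later weakened the hypothesis to the existence of $\cc$ incomparable selective ultrafilters. Their proof builds on the same analysis, in a version with eleven types.

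The first countably compact group without non-trivial convergent sequences in ZFC is the Boolean group of Hru\v{s}\'ak, van Mill, Ramos-Garc\'{\i}a and Shelah \cite{HMRS}. Recently, Trianon Fraga and Rodrigues \cite{TR} constructed such a topology in ZFC on every torsion-free Abelian group of size $\cc$.

In this article we prove the theorem of \cite{BBCRT} without any set-theoretic hypothesis. Two things make the proof short. First, a single notion, roundness modulo an ideal of bounded sets, replaces all the types. One lemma then handles torsion and non-torsion sequences together, and $G$ need not be embedded in a divisible group. Second, a pigeonhole argument and a variance estimate do the work done in \cite{TR} by a uniform Kronecker lemma and a deletion lemma for integer relations.

The other ideas come from earlier work. The sequence $(n!e_n)$, and the device of making its fractions converge and subtracting them from other sequences, are from \cite{BBCRT}. So is the form in which we use the standard method of assigning limits in advance and extending characters from countable subgroups. Roundness is adapted from the $n$-round sets of \cite{DT}. Ultrafilters built from rapidly growing blocks and an almost disjoint family originate in \cite{HMRS}, and the scheme of repeatedly correcting a character on most of a block is that of \cite{TR}.

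\subsection{Basic facts and notation}

Groups are Abelian, and $T(G)$ is the torsion subgroup of $G$. For $k\in\omega$ we put $G[k]=\{x\in G:kx=0\}$, so $G[0]=G$. For $B\subset G$ and $d\in\Z$ we put $dB=\{dx:x\in B\}$.

We write $\|t\|$ for the distance from $t\in\T=\R/\Z$ to $0$. A \emph{character} is a homomorphism $\psi$ into $\T$, and $\|\psi\|_B=\sup_{x\in B}\|\psi(x)\|$. Since $\T$ is divisible, characters extend from subgroups, in the following precise form.
\begin{itemize}
\item[(E)] Let $\psi$ be a character of a subgroup $L$ of $G$, let $x\in G$, and write $\{d\in\Z:dx\in L\}=q\Z$. If $t\in\T$ and $qt=\psi(qx)$, then $\psi$ extends to a character of $G$ that maps $x$ to $t$.
\end{itemize}
In particular, for each $g\neq0$ there is a character $\psi$ with $\|\psi(g)\|\geq1/3$.

Sequences are functions on $\omega$. For a free ultrafilter $p$ on $\omega$, the formula $y=\ulim{p}f$ means that $f^{-1}[U]\in p$ for each neighborhood $U$ of $y$. Such a point $y$ is a cluster point of $f$, and it always exists in a compact space. A space is countably compact exactly when every sequence in it has a cluster point.

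\section{The topology and its convergent sequences}

Fix a group $G$ satisfying (A) and (B). By (A), we may also fix independent elements $e_n\in G$, $n\in\omega$, of infinite order. Put
\[
a_{j,n}=\frac{n!}{j!}\,e_n\quad(j\leq n),\qquad S_j=\{a_{j,n}:n\geq j\}.
\]
Each $S_j$ will converge to $0$. Observe that
\begin{equation}\label{eq_div}
a_{j,n}=\frac{(j+k)!}{j!}\,a_{j+k,n}\qquad\text{for }n\geq j+k.
\end{equation}

\begin{defin}
A set $B\subset G$ is \emph{bounded} if there are a finite $F\subset G$ and $j,r\in\omega$ such that each element of $B$ is a sum of at most $r$ terms from $\pm(F\cup S_j)$, repetitions allowed. A sequence is bounded if its range is.

Let $k\in\omega$. A sequence $f$ in $G[k]$ is \emph{$k$-round} if, for every $d\in\Z\setminus k\Z$, the sequence $df$ has no bounded subsequence. A sequence is \emph{round} if it is $k$-round for some $k\in\omega$.
\end{defin}

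By \eqref{eq_div}, the witness $j$ can be increased at will, at the cost of enlarging $F$ and $r$. Hence finite unions, finite sums and integer multiples of bounded sets are bounded. Subsequences of round sequences are round, and the zero sequence is $1$-round.

The theorem follows from two propositions, proved in Sections \ref{sec_split} and \ref{sec_char}.

\begin{prop}\label{prop_split}
Every sequence in $G$ has a subsequence of the form $b+f$, where $b$ is bounded and $f$ is round.
\end{prop}

\begin{prop}\label{prop_char}
To each round sequence $f$ one can assign a point $y_f\in G$ and a free ultrafilter $p_f$ so that, for every $g\in G\setminus\{0\}$, some character $\phi$ of $G$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $\phi(g)\neq0$;
\item $\lim_n\phi(a_{j,n})=0$ for every $j\in\omega$;
\item $\ulim{p_f}\phi\circ f=\phi(y_f)$ for every round sequence $f$.
\end{enumerate}
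\end{prop}

\begin{teo}\label{teo_main}
Every Abelian group $G$ satisfying {\rm(A)} and {\rm(B)} admits a countably compact Hausdorff group topology with a non-trivial convergent sequence.
\end{teo}

\begin{proof}
Give $G$ the weakest topology in which all characters satisfying (ii) and (iii) of Proposition \ref{prop_char} are continuous. This is a group topology, and it is Hausdorff by (i). In it, $\lim_n a_{j,n}=0$ for every $j$, and $\ulim{p_f}f=y_f$ for every round $f$. In particular, the injective sequence $(n!e_n:n\in\omega)$ converges to $0$.

For finite $F$, the set $\pm(F\cup S_j)\cup\{0\}$ is sequentially compact. A bounded sequence is a sum of finitely many sequences in such a set, so it has a convergent subsequence. By Proposition \ref{prop_split}, any sequence in $G$ therefore has a subsequence $b+f$ in which $b$ converges to some $c\in G$ and $f$ is round. Then $c+y_f=\ulim{p_f}(b+f)$ is a cluster point of the given sequence.
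\end{proof}

Since (A) and (B) are necessary in ZFC \cite{DT}, we obtain the following.

\begin{cor}
A non-torsion Abelian group of size $\cc$ that has a countably compact Hausdorff group topology has one with a non-trivial convergent sequence.
\end{cor}

\section{Proof of Proposition \ref{prop_split}}\label{sec_split}

\begin{propA}
Every sequence in $G$ has a subsequence of the form $b+f$, where $b$ is bounded and $f$ is round.
\end{propA}

\begin{proof}
Let $x$ be a sequence in $G$. If $x$ is $0$-round, take $b=0$. Otherwise, let $k$ be the least positive integer such that $kx$ has a bounded subsequence. Passing to a subsequence, assume that $kx$ is bounded, with witnesses $F,j,r$.

As $k$ divides $(j+k)!/j!$, equation \eqref{eq_div} shows that all but finitely many elements of $S_j$ lie in $kB$ for a single bounded set $B$. Collecting the terms of this form, we can write $kx=c+kw$, where the sequence $c$ has finite range and $w$ is bounded. Pass to a subsequence on which $c$ is constant, and put
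\[
b(i)=w(i)+x(0)-w(0),\qquad f=x-b.
\]
Then $b$ is bounded and $kf=0$. Suppose that $df$ has a bounded subsequence for some $d\notin k\Z$. Reducing modulo $k$, we may take $0<d<k$. Then $dx=db+df$ has a bounded subsequence, contrary to the minimality of $k$. So $f$ is $k$-round.
\end{proof}

\section{Proof of Proposition \ref{prop_char}}\label{sec_char}

We control characters first on finitely many terms of one round sequence, then on countably many round sequences, and finally on all of them.

If $F\subset G$ is finite, then $\langle F\rangle\cap\langle e_n:n\in\omega\rangle$ is finitely generated, so it lies in $\langle e_n:n<N\rangle$ for all large $N$. For such $N$,
\begin{equation}\label{eq_direct}
\langle F\cup\{e_n:n<N\}\rangle\cap\langle e_n:n\geq N\rangle=\{0\}.
\end{equation}

\begin{lem}\label{lem_block}
Let $f$ be $k$-round, $B$ bounded, $\epsilon>0$ and $m\in\omega$. There is a set $I\subset\omega$ of size $m$ such that, for every $t\in\T[k]^I$, some character $\psi$ of $G$ satisfies $\|\psi\|_B\leq\epsilon$ and $\|\psi(f(i))-t_i\|\leq\epsilon$ for all $i\in I$.
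\end{lem}

\begin{proof}
We first show that $I=\{i\}$ works for all large $i$. Let $F,j,r$ witness that $B$ is bounded, and put $L=\langle F\cup S_j\rangle$. By \eqref{eq_direct}, for large $N$ the group $L$ is the direct sum of a finitely generated group and $\langle a_{j,n}:n\geq N\rangle$. So it is the direct sum of a finite group and a free group with a basis that differs from $S_j$ by a finite set. For $w\in L$, let $|w|$ be the sum of the absolute values of the coordinates of $w$ in this basis, ignoring the finite summand. There is $R>0$ with $|w|\leq R$ for all $w\in B$, and the set $C=\{w\in L:|w|\leq R/\epsilon\}$ is bounded.

Since $f$ is $k$-round, for all large $i$ the element $x=f(i)$ satisfies
\begin{equation}\label{eq_far}
dx\notin C\quad\text{whenever }1\leq d\leq1/\epsilon\text{ and }d\notin k\Z.
\end{equation}
Fix such an $x$ and $t\in\T[k]$. Write $\{d:dx\in L\}=q\Z$ with $q\geq0$.

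If $qx\in C$, then \eqref{eq_far} gives $q\in k\Z$ or $q>1/\epsilon$. Either way, some $t'\in\T[q]$ is within $\epsilon$ of $t$. By (E), there is a character that vanishes on $L$ and maps $x$ to $t'$.

If $qx\notin C$, let $\lambda:L\to\R$ be the homomorphism that sends each basis element to the sign of its coefficient in $qx$. Then $\lambda(qx)=|qx|>R/\epsilon$, while $|\lambda(w)|\leq R$ for $w\in B$. Write $qt=\theta+\Z$ with $0\leq\theta<1$, and define $\psi(w)=\theta\lambda(w)/|qx|+\Z$ for $w\in L$. Then $\|\psi\|_B\leq\epsilon$ and $\psi(qx)=qt$. By (E), $\psi$ extends to $G$ with $\psi(x)=t$.

Now we use induction on $m$, the case $m=0$ being trivial. Let $I$ have size $m$ and work for $B$ and $\epsilon/2$. Choose $i\notin I$ such that $\{i\}$ works for $B\cup f[I]$ and $\epsilon/2$. Given $t\in\T[k]^{I\cup\{i\}}$, the first choice provides a character $\psi$ for the target $t|_I$, and the second provides $\psi'$ for the target $t_i-\psi(f(i))\in\T[k]$. The character $\psi+\psi'$ is as required.
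\end{proof}

We will also need $\psi$ to be small on a finite set that is chosen \emph{after} $I$. This costs only a small proportion of $I$, by the following standard form of concentration of measure. Statements of this kind are familiar in the theory of recurrence; see, for example, \cite[Section 6]{Gr}.

\begin{lem}\label{lem_conc}
Let $\Gamma$ be a finite group, and let $W\subset\Gamma^m$ have density at least $1/M$. For every $t\in\Gamma^m$ there are $u,v\in W$ such that $u-v$ and $t$ differ in at most $2\sqrt{Mm}$ coordinates.
\end{lem}

\begin{proof}
Give $\Gamma^m$ the uniform probability measure. Let $\rho(u)$ be the least number of coordinates in which $u$ differs from a point of $W$, and let $\mu$ be the mean of $\rho$. Let $\rho_i$ be the conditional expectation of $\rho$ given the first $i$ coordinates. The martingale differences $\rho_i-\rho_{i-1}$, $1\leq i\leq m$, are orthogonal and sum to $\rho-\mu$. They have absolute value at most $1$, because changing one coordinate changes $\rho$ by at most $1$. Thus $(\rho-\mu)^2$ has mean at most $m$.

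It follows that every set of density at least $1/M$ contains a point where $|\rho-\mu|\leq\sqrt{Mm}$. Applied to $W$, this gives $\mu\leq\sqrt{Mm}$. Applied to $W+t$, it then gives $v\in W$ with $\rho(v+t)\leq2\sqrt{Mm}$. Take $u\in W$ nearest to $v+t$.
\end{proof}

\begin{lem}\label{lem_robust}
For all $s\in\omega$ and $0<\epsilon<1$ there is an integer $m=m(s,\epsilon)\geq1/\epsilon$ with the following property. Let $f$ be $k$-round and $B$ bounded. Then there is $I\subset\omega$ of size $m$ such that, for every $F\subset G$ with $|F|\leq s$ and every $t\in\T[k]^I$, some character $\psi$ of $G$ satisfies $\|\psi\|_{B\cup F}\leq\epsilon$ and
\[
\|\psi(f(i))-t_i\|\leq\epsilon\quad\text{for all but at most $\epsilon m$ indices }i\in I.
\]
\end{lem}

\begin{proof}
Fix integers $\ell\geq3/\epsilon$ and $m\geq4\ell^s/\epsilon^2$. Given $f$ and $B$, take $I$ from Lemma \ref{lem_block} with $\epsilon/3$ in place of $\epsilon$. Let $\Gamma=\T[k]$ if $k>0$, and $\Gamma=\T[\ell]$ if $k=0$. For each $u\in\Gamma^I$, let $\psi_u$ be a character provided by that lemma for the target $u$.

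Now let $F$ and $t$ be given. Choose $t'\in\Gamma^I$ within $\epsilon/3$ of $t$ in each coordinate. Partition $\T$ into $\ell$ arcs of length $1/\ell$, and classify the points $u\in\Gamma^I$ by recording, for each $x\in F$, the arc that contains $\psi_u(x)$. Some class has density at least $\ell^{-s}$. By Lemma \ref{lem_conc}, it contains $u,v$ such that $u-v$ and $t'$ differ in at most $2\sqrt{\ell^sm}\leq\epsilon m$ coordinates. Put $\psi=\psi_u-\psi_v$. Then $\|\psi\|_F\leq1/\ell$ and $\|\psi\|_B\leq2\epsilon/3$, and $\|\psi(f(i))-t_i\|\leq\epsilon$ whenever $u_i-v_i=t'_i$.
\end{proof}

\begin{lem}\label{lem_countable}
Let $(z_\alpha:\alpha<\kappa)$ be a family of round sequences, where $\kappa\leq\cc$. There are free ultrafilters $p_\alpha$, $\alpha<\kappa$, with the following property. For every countable $J\subset\kappa$ and every $g\in G\setminus\{0\}$, some character $\chi$ of $G$ satisfies {\rm(i)} and {\rm(ii)} of Proposition \ref{prop_char}, and $\ulim{p_\alpha}\chi\circ z_\alpha=0$ for all $\alpha\in J$.
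\end{lem}

\begin{proof}
For $n\in\omega$, define
\[
\epsilon_n=2^{-n-3},\qquad B_n=S_0\cup\dots\cup S_n,\qquad s_n=1+\sum_{l<n}m_l,\qquad m_n=m(s_n,\epsilon_n).
\]
Let $I_{\alpha,n}$ be the set of size $m_n$ that Lemma \ref{lem_robust} gives for $s_n$, $\epsilon_n$, $z_\alpha$ and $B_n$. Fix an almost disjoint family $(A_\alpha:\alpha<\kappa)$ of infinite subsets of $\omega$. The sets $U\subset\omega$ such that
\[
\lim_{n\to\infty,\ n\in A_\alpha}\frac{|I_{\alpha,n}\setminus U|}{m_n}=0
\]
form a proper filter, which contains the cofinite sets because $m_n\to\infty$. Extend it to an ultrafilter $p_\alpha$.

Call a character \emph{finitary} if it vanishes at all but finitely many $e_n$. Given a character $\psi$ and a finite set $F$, equation \eqref{eq_direct} yields, for large $N$, a character $\psi'$ that agrees with $\psi$ on $F\cup\{e_n:n<N\}$ and vanishes at the other $e_n$. We call $\psi'$ a \emph{truncation of $\psi$ over $F$}. It is finitary, and $\|\psi'\|_{S_j}\leq\|\psi\|_{S_j}$ for every $j$.

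Let $J$ and $g$ be given. As $J$ is countable, there are pairwise disjoint sets $A'_\alpha\subset A_\alpha$, $\alpha\in J$, with each $A_\alpha\setminus A'_\alpha$ finite. We define finitary characters $\chi_n$ and increasing sets $F_n$ with $|F_n|\leq s_n$. Put $F_0=\{g\}$, and use truncation to get a finitary $\chi_0$ with $\|\chi_0(g)\|\geq1/3$. If $n$ lies in no $A'_\alpha$, put $F_{n+1}=F_n$ and $\chi_{n+1}=\chi_n$. If $n\in A'_\alpha$, put $F_{n+1}=F_n\cup z_\alpha[I_{\alpha,n}]$ and apply the defining property of $I_{\alpha,n}$ to the set $F_n$ and the target $t_i=-\chi_n(z_\alpha(i))$. Truncate the resulting character over $F_{n+1}$ and add it to $\chi_n$ to obtain $\chi_{n+1}$. Then
\begin{equation}\label{eq_most}
\|\chi_{n+1}(z_\alpha(i))\|\leq\epsilon_n\quad\text{for all but at most $\epsilon_nm_n$ indices }i\in I_{\alpha,n}.
\end{equation}
In both cases, $\|\chi_{n+1}-\chi_n\|_{B_n\cup F_n}\leq\epsilon_n$.

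Let $\chi$ be the pointwise limit of the $\chi_n$ along any free ultrafilter. It is a character, and since the sets $B_n\cup F_n$ increase,
\begin{equation}\label{eq_close}
\|\chi-\chi_n\|_{B_n\cup F_n}\leq\sum_{l\geq n}\epsilon_l=2\epsilon_n\qquad(n\in\omega).
\end{equation}
Taking $n=0$ gives $\|\chi(g)\|\geq1/3-1/4$, so (i) holds. As $\chi_n$ is finitary, \eqref{eq_close} gives $\limsup_l\|\chi(a_{j,l})\|\leq2\epsilon_n$ for every $n\geq j$, so (ii) holds. Finally, let $\alpha\in J$ and $n\in A'_\alpha$. By \eqref{eq_most}, and \eqref{eq_close} for $n+1$, we have $\|\chi(z_\alpha(i))\|\leq2\epsilon_n$ for all but at most $\epsilon_nm_n$ indices $i\in I_{\alpha,n}$. Hence $\{i:\|\chi(z_\alpha(i))\|<\delta\}\in p_\alpha$ for every $\delta>0$.
\end{proof}

Conditions (A) and (B) now supply the limit points.

\begin{lem}\label{lem_point}
Let $f$ be $k$-round and let $K$ be a subgroup of $G$ with $|K|<\cc$. There is $y\in G[k]$ such that $\{d\in\Z:dy\in K\}=k\Z$.
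\end{lem}

\begin{proof}
Suppose that $k=0$. The group $G/T(G)$ is torsion-free, so fewer than $\cc$ of its elements have a positive multiple in the image of $K$. By (A), we can choose $y$ whose class is not among them.

Suppose that $k>0$. For each prime $q\mid k$, the sequence $(k/q)f$ is not bounded, so $(k/q)G[k]$ is infinite. By (B), there is $w_q\in G[k]$ with $(k/q)w_q\notin K$. Put $y=\sum_q r_qw_q$, where $r_q$ is the product of the prime divisors of $k$ other than $q$. Then $(k/q)y=r_q(k/q)w_q$. This is not in $K$, because $(k/q)w_q$ has order $q$ and $q\nmid r_q$. So the subgroup $\{d:dy\in K\}$ contains $k$ but no $k/q$, and therefore equals $k\Z$.
\end{proof}

\begin{propB}
To each round sequence $f$ one can assign a point $y_f\in G$ and a free ultrafilter $p_f$ so that, for every $g\in G\setminus\{0\}$, some character $\phi$ of $G$ satisfies:
\begin{enumerate}[label=(\roman*)]
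\item $\phi(g)\neq0$;
\item $\lim_n\phi(a_{j,n})=0$ for every $j\in\omega$;
\item $\ulim{p_f}\phi\circ f=\phi(y_f)$ for every round sequence $f$.
\end{enumerate}
\end{propB}

\begin{proof}
List the round sequences without repetition as $(f_\alpha:\alpha<\kappa)$, where $\kappa\leq\cc$ and $f_\alpha$ is $k_\alpha$-round. Recursively, let $G_\alpha$ be the subgroup generated by the terms of the $f_\beta$ with $\beta\leq\alpha$ and the points $y_\beta$ with $\beta<\alpha$. Since $|G_\alpha|<\cc$, Lemma \ref{lem_point} applied to $f_\alpha$ and $G_\alpha$ gives a point $y_\alpha\in G[k_\alpha]$. The sequence $z_\alpha=f_\alpha-y_\alpha$ is again $k_\alpha$-round. Take the ultrafilters $p_\alpha$ from Lemma \ref{lem_countable}, and assign $y_\alpha$ and $p_\alpha$ to $f_\alpha$.

Fix $g\neq0$, and put $G_\alpha^+=G_\alpha+\langle y_\alpha\rangle$. The sets $G_\alpha^+\setminus G_\alpha$ are pairwise disjoint. So, closing off in $\omega$ steps, we obtain a countable subgroup $H$ that contains $g$ and all $e_n$, and that contains $y_\alpha$ and the terms of $f_\alpha$ whenever it meets $G_\alpha^+\setminus G_\alpha$. Let $J$ be the countable set of those $\alpha$ for which $H$ meets $G_\alpha^+\setminus G_\alpha$. Take $\chi$ from Lemma \ref{lem_countable} for $J$ and $g$. Every character that extends $\chi|_H$ satisfies (i) and (ii), as well as (iii) for the $f_\alpha$ with $\alpha\in J$.

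Starting from $\phi=\chi|_H$, we extend $\phi$ to the groups $H+G_\alpha^+$ by recursion on $\alpha$. At stage $\alpha$, the part of $\phi$ defined so far has its domain in $H+G_\alpha$. Extend it arbitrarily to this group. If $\alpha\in J$, then $y_\alpha\in H$ and the stage is complete.

Let $\alpha\notin J$, and suppose that $dy_\alpha=h+w$ with $h\in H$ and $w\in G_\alpha$. Then $h\in H\cap G_\alpha^+\subset G_\alpha$, so $dy_\alpha\in G_\alpha$ and $d\in k_\alpha\Z$. Thus $\{d:dy_\alpha\in H+G_\alpha\}=k_\alpha\Z$. The sequence $\phi\circ f_\alpha$ is already defined and lies in the compact group $\T[k_\alpha]$. Since $k_\alpha y_\alpha=0$, (E) allows us to extend $\phi$ to $H+G_\alpha^+$ with
\[
\phi(y_\alpha)=\ulim{p_\alpha}\phi\circ f_\alpha.
\]
This is (iii) for $f_\alpha$. After the recursion, extend $\phi$ arbitrarily to $G$.
\end{proof}

\begin{rem}
The same argument proves in ZFC the converse that \cite{DT} obtained from Martin's Axiom. Take $e_n=0$ for all $n$, so that bounded means finite. Then \eqref{eq_direct} is trivial and the proofs above still give a countably compact Hausdorff group topology on $G$. If an injective sequence converged in it, then by Proposition \ref{prop_split} so would an injective round sequence. Two distinct subsequences $f_\alpha,f_\beta$ of the latter, with $\alpha<\beta$, would satisfy $y_\beta=y_\alpha\in G_\beta$. This is impossible because $k_\beta\neq1$. So this second topology has no non-trivial convergent sequences.
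\end{rem}

\end{document}
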